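\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Unbounded hyperbolic components without cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every degree at least three there are unbounded hyperbolic components of rational maps in which the Julia sets are connected, the periodic Fatou components form a tree, and every pinching path converges. The degeneration is caused by a collision of captured critical values. We give a general combinatorial criterion for unboundedness of this kind.
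\end{abstract}

\maketitle

\section{Introduction}

Let $\Rat_d\subset\PP^{2d+1}$ be the space of rational maps of degree $d\ge2$, and let $\rat_d$ be its quotient by M\"obius conjugacy. The \emph{hyperbolic} maps, those whose critical points are all attracted to attracting cycles, form an open set in each space. Its connected components are the \emph{hyperbolic components}. Such a component is \emph{bounded} if its closure in $\rat_d$ is compact. A basic problem, which motivates the work of Nie and Pilgrim \cite{NP}, is to decide from the dynamics of one map whether its component is bounded.

Kleinian groups suggest an answer. By Thurston's compactness theorem \cite{Thurston}, a compact $3$-manifold with incompressible boundary and no essential cylinder has a compact deformation space. Pilgrim \cite{Pilgrim} introduced cylinders for rational maps; they are closed curves built from periodic arcs in the Fatou set. Makienko \cite{Makienko} and Tan \cite{Tan02} obtained unbounded components by pinching systems of arcs which separate the Julia set. Cui and Tan \cite{CT} proved that pinching a non-separating system always converges. One might therefore expect that, for connected Julia sets, unboundedness is always explained by a separating pinching system, or at least by a closed chain of periodic Fatou components.

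Our main result shows that both expectations are false.

\begin{theorem}\label{main}
For every $d\ge3$ there are infinitely many unbounded hyperbolic components $\cH\subset\rat_d$ in which every map $f$ has the following properties.
\begin{enumerate}
\item The Julia set $J(f)$ is connected, and the Fatou components are Jordan domains.
\item No Jordan curve in the union of the closures of the periodic Fatou components separates $J(f)$.
\item Every pinching system of $f$ is non-separating. Hence every pinching path starting at $f$ converges.
\end{enumerate}
Moreover, the part of $\cH$ where all attracting cycles are superattracting is already unbounded.
\end{theorem}

The periodic Fatou components of these maps, with their contacts and boundary dynamics, are copies of those of a single quadratic map. That map has attracting cycles of periods $2$ and $8$, so its own component is bounded by Epstein's theorem \cite{Epstein}. Thus boundedness cannot be read off from the periodic Fatou components.

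The cause of the degeneration lies in the preperiodic components. Let $f_0$ be a postcritically finite hyperbolic map. Choose non-periodic Fatou components $W_1,\dots,W_k$, each containing a critical point, such that none is an iterated image of another. Choose a preperiodic internal ray $\rho_i$ in each $f_0(W_i)$. An internal ray $\rho$ is a \emph{folding ray} if, for some $i$ and some $j\ge0$, we have $f_0^j(\rho)\subset W_i$ and $f_0^{j+1}(\rho)=\rho_i$. A \emph{fold} is a Jordan curve which, for some such choices, is a finite union of closures of folding rays.

\begin{theorem}\label{fold}
If $f_0$ has a fold, then its hyperbolic component is unbounded. So is the part of this component where all attracting cycles are superattracting.
\end{theorem}

The simplest folds are born at maps of lower degree. For $g\in\Rat_{d-1}$ and $y\in\PP^1$, let $[g,y]\in\PP^{2d+1}\setminus\Rat_d$ be the point obtained by multiplying the numerator and denominator of $g$ by a linear form vanishing at $y$. For hyperbolic $g$, let $\cK(g)$ be the finite set of Fatou components which contain a critical point or an iterated image of one, and let $K(g)$ be the union of their closures. The next result says exactly where components with connected Julia sets reach this part of the boundary of $\Rat_d$.

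\begin{theorem}\label{ends}
Let $g\in\Rat_{d-1}$, $d\ge3$, be a hyperbolic map whose Fatou components are Jordan domains, and let $y\notin K(g)$ be a non-periodic point. Then $[g,y]$ lies in the closure of a hyperbolic component of $\Rat_d$ with connected Julia sets if and only if $y$ lies on the boundaries of two distinct Fatou components of $g$. Every such component is unbounded.
\end{theorem}

We outline the arguments. For Theorem \ref{fold} we push the critical values along the rays $\rho_i$ and suppose that the maps converge. The main point is to rule out a parabolic limit; see Lemma \ref{pcf}. The limit is then postcritically finite, and the fold must shrink to a point, which is impossible. For Theorem \ref{ends} we add a pole near $y$ and place the two new critical values in the two components which touch at $g(y)$. For Theorem \ref{main} we apply this repeatedly to a mating whose two cycles of Fatou components touch only at points that no pinching system can reach.

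Several ingredients have precedents. Adding a pole is a singular perturbation in the spirit of McMullen \cite{McMullen}, and topologically it is the blowing up of an arc of Pilgrim and Tan \cite{PT}. The limits of rays in Lemma \ref{pcf} are of the kind studied for polynomials by Petersen and Zakeri \cite{PZ}. The sequences used for Theorem \ref{fold} are quasi post-critically finite in the sense of Luo \cite{Luo}. He observed that many such degenerations are not pinchings, and he studied their convergence for Sierpi\'nski carpets and in the component of $z^d$. What is new here is that an entire component can be unbounded with no periodic obstruction at all.

We close with some known boundedness results and with what we leave open. Epstein \cite{Epstein}, for quadratic maps, and Nie and Pilgrim \cite{NP}, for bicritical maps, proved that a component with two attracting cycles of period at least two is bounded. Dudko and Luo \cite{DL} proved that Sierpi\'nski carpet components of disjoint type are bounded, and they conjecture that for disjoint type the obstructed boundary is the closure of its rational part. Theorem \ref{main} shows that once critical points are captured, divergence need not involve the attracting multipliers at all. Nie and Pilgrim asked whether bicritical capture components can be unbounded. Our examples have at least four critical points, and we do not settle that question. Nor do we obtain a necessary and sufficient condition for boundedness.

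\section{Contacts between Fatou components}

We first fix terminology. We then describe a class of maps which satisfy conclusions (1)--(3) of Theorem \ref{main}, and give a quadratic example. For standard facts we refer to \cite{MilnorBook}.

\subsection*{Stability}
Two maps in one hyperbolic component are conjugate on their Julia sets by a homeomorphism of the sphere \cite{MSS}. It matches the Fatou components, together with their images and degrees. If the Julia sets are connected, the component contains a postcritically finite map $f_0$, its \emph{center} \cite{McMullen, Milnor12}. Each Fatou component of $f_0$ contains exactly one point which is eventually mapped to a superattracting cycle; we call it the \emph{base point}. Every critical point is a base point. In Riemann coordinates centered at the base points, $f_0$ is a power map up to rotation. The images of radii are the \emph{internal rays}, and they all land.

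\subsection*{Contacts}
A \emph{Jordan map} is a hyperbolic map all of whose Fatou components are Jordan domains. Its Julia set is connected. A \emph{contact point} is a common boundary point of two distinct Fatou components.

\begin{lemma}\label{contact}
Let $f$ be hyperbolic, and let $D$ be a Fatou component which is a Jordan domain. The components of $f^{-1}(D)$ have disjoint closures, and those containing at most one critical point are Jordan domains.
\end{lemma}
\begin{proof}
There is no critical value on $\partial D$, so $f^{-1}(\overline D)$ is a compact surface with boundary, with interior $f^{-1}(D)$. The last assertion follows from the Riemann--Hurwitz formula.
\end{proof}

Hence, for a Jordan map, distinct components which touch have distinct images under every iterate. Images and preimages of contact points are contact points. We say that two components form a \emph{double contact} if each is mapped with degree two and they share two boundary points with the same image.

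\subsection*{Pinching}
Let $f$ be hyperbolic. For each attracting cycle with multiplier $\lambda\ne0$, the Koenigs coordinate projects the basin, minus the grand orbit of the cycle, onto the torus $\C^*/\lambda^{\mathbb Z}$. A \emph{pinching system} is a finite family of disjoint simple closed curves in these tori which avoid the images of the critical points and lift to arcs. The lifts to the basins are the \emph{leaves}.

Each leaf runs from an iterated preimage of an attracting periodic point to a point of $J(f)$. It is eventually mapped onto one of the finitely many periodic leaves issuing from the attracting cycles. The system is \emph{non-separating} if no finite union of closures of leaves separates $J(f)$. A \emph{pinching path} is the quasiconformal deformation of $f$ in which the moduli of annular neighborhoods of the curves tend to infinity. We use the following case of a theorem of Cui and Tan.

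\begin{theorem}[\cite{CT}]\label{cuitan}
A pinching path of a hyperbolic map along a non-separating system converges in $\rat_d$.
\end{theorem}

\subsection*{Maps of tree type}
A Jordan map $f$ is of \emph{tree type} if the following hold.
\begin{enumerate}[(T1)]
\item There are exactly two cycles of Fatou components, $U_0,U_1$ and $V_1,\dots,V_8$. We call a component \emph{white} if it is eventually mapped to the first cycle, and \emph{black} otherwise.
\item The set $\overline U_0\cap\overline U_1$ is a single point $\alpha$. The $\overline V_j$ are pairwise disjoint, and each meets $\overline U_0\cup\overline U_1$ in a single point $r_j\ne\alpha$.
\item Four of the $r_j$ lie on $\partial U_1$. They form a cycle of $f^2$, and $f^2$ does not preserve their cyclic order.
\item Every white component other than $U_0$ which contains a critical point forms a double contact with a black component.
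\end{enumerate}
This is a property of the hyperbolic component of $f$. By Lemma \ref{contact} and (T2), each contact point lies on exactly two components, and no two black components touch. Every contact point between a white and a black component is eventually mapped to the $r_j$.

The \emph{white graph} has the white components as vertices and the contact points between them as edges.

\begin{lemma}\label{forest}
The white graph of a map of tree type has no cycle.
\end{lemma}
\begin{proof}
The map $f$ acts on the graph, sending edges to edges, and it eventually sends any finite subgraph to the single edge $\alpha$. So if there is a cycle, there is a cycle $C$ whose image is a tree. This tree has two vertices of valence one. At a vertex of $C$ lying over either of them, the two edges of $C$ have the same image, so that component contains a critical point.

We thus find a vertex $W\ne U_0$ of $C$ which contains a critical point and whose two edges $p\ne p'$ in $C$ satisfy $f(p)=f(p')$. By (T4), $W$ forms a double contact with a black component $W'$, at points $x',x''$. These differ from $p$ and $p'$, which are contacts between white components. Since $f$ is a double covering on $\partial W$, the pair $\{p,p'\}$ separates $\{x',x''\}$ on $\partial W$.

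Join $x'$ to $x''$ by a crosscut in $W$ and by a crosscut in $W'$. The resulting Jordan curve separates $p$ from $p'$. However, the closures of the remaining vertices of $C$ form a connected set containing $p$ and $p'$. This set misses the curve, because $x'$ and $x''$ lie only on $\overline W$ and $\overline{W'}$. This is a contradiction.
\end{proof}

\begin{proposition}\label{nocylinder}
A map of tree type satisfies conclusions \textup{(1)--(3)} of Theorem \ref{main}.
\end{proposition}
\begin{proof}
Conclusion (1) is part of the definition. Note that a Jordan curve in the closure of a single Fatou component has one side in that component, so it does not separate $J(f)$. By (T2), every Jordan curve in the union of the closed periodic components is of this kind. This proves (2).

Fix a pinching system. We claim that no leaf in a white component ends on the boundary of a black component. Otherwise, after iterating, a periodic leaf in $U_1$ ends at some $r_j$. Its images under $f^2$ are disjoint arcs from the attracting point of $U_1$ to the four points in (T3). The map $f^2$ is an orientation-preserving local homeomorphism at the attracting point, so it preserves the cyclic order of these arcs. Since $U_1$ is a Jordan domain, it then preserves the cyclic order of the four points, contrary to (T3).

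Suppose a finite union of closed leaves separates $J(f)$. This union is a finite graph, so it contains a Jordan curve $\Gamma$ which separates $J(f)$. Then $\Gamma$ passes from one Fatou component to another at some contact point $p$. By the claim, and since black components do not touch, $\Gamma$ visits only white components. The arc $\Gamma\setminus\{p\}$ gives a path in the white graph which joins the two ends of the edge $p$ without using it. This contradicts Lemma \ref{forest}. So the system is non-separating, and Theorem \ref{cuitan} completes the proof of (3).
\end{proof}

We end the section with the map from which all our components are built.

\begin{example}\label{mating}
\emph{There is a quadratic map of tree type.} It is a mating. We use standard facts about external rays of quadratic polynomials; see \cite{Milnor00}.

The basilica $B(z)=z^2-1$ has periodic bounded Fatou components $U_0\ni0$ and $U_1\ni-1$. Their closures meet only at the fixed point $\alpha$, where the rays $1/3$ and $2/3$ land. The only points which receive more than one ray are the iterated preimages of $\alpha$. The rays landing on $\partial U_1$ are those whose binary angles are infinite concatenations of $01$ and $10$. Let $\Sigma$ be the set of angles of rays landing on $\partial U_0\cup\partial U_1$. Then
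\[
\Sigma=-\Sigma,\qquad 2\Sigma\subset\Sigma,\qquad \Sigma\subset[1/6,5/6],
\]
and no angle in $\Sigma$ contains the block $000$.

Put $w_-=00101101$ and $w_+=00101110$, and let $\theta_-=45/255$ and $\theta_+=46/255$ be the periodic angles with these words. In units of $1/255$, the orbit of the pair $\{\theta_-,\theta_+\}$ under doubling is
\begin{gather*}
\{45,46\},\ \{90,92\},\ \{180,184\},\ \{105,113\},\\
\{210,226\},\ \{165,197\},\ \{75,139\},\ \{150,23\}.
\end{gather*}
These pairs are unlinked, so they form an orbit portrait with characteristic arc $(\theta_-,\theta_+)$. Let $Q$ be the center of the corresponding component of period $8$ of the Mandelbrot set. Let $V_1$ be the Fatou component of its critical value, and put $V_j=Q^{j-1}(V_1)$.

The rays $\theta_\pm$, and no others, land at the root of $V_1$, and $V_1$ lies in the sector between them. So if the ray $t$ lands on $\partial V_1$, then $2^{8n}t\in[\theta_-,\theta_+]$ for all $n\ge0$. This forces $t$ to be an infinite concatenation of $w_-$ and $w_+$. The rays landing on $\partial V_j$ are obtained from such angles by deleting the first $j-1$ digits. In any concatenation, the block $001$ occurs exactly at the beginnings of the words. Hence the $\overline V_j$ are pairwise disjoint.

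Since $1/7<\theta_\pm<2/7$, the polynomial $Q$ lies in the $1/3$-limb. Its $\alpha$ fixed point receives the rays $2/14$, $4/14$, $8/14$, and the other preimage of that point receives the rays $9/14$, $11/14$, $1/14$. Suppose two distinct rays of $Q$ land together. Their images remain distinct, and at some time their angular distance is at least $1/3$. They cannot cross the six rays just listed. So at that time one angle lies in $[1/14,2/14]$ and the other in $[8/14,9/14]$. This has two consequences.
\begin{enumerate}[(a)]
\item No two rays of $Q$ with angles in $\Sigma$ land together.
\item A ray of $Q$ whose angle is eventually mapped to $1/3$ lands alone.
\end{enumerate}

The polynomials $B$ and $Q$ are postcritically finite and lie in non-conjugate limbs. By the theorem of Rees, Shishikura and Tan \cite{Shishikura, Tan92}, gluing their filled Julia sets, with the ray $t$ of $Q$ joined to the ray $-t$ of $B$, gives a sphere. The induced map is conjugate to a quadratic rational map $g$, by a homeomorphism which is conformal on the interiors of the filled Julia sets.

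By (b), each ray class has one of two forms.
\begin{itemize}
\item It is an iterated preimage of $\alpha$ with its two rays. Their other ends are not on any $\partial V_j$, since the angles landing there contain $00$ infinitely often.
\item It is a point of $J(Q)$ with all its rays. Their other ends receive no further rays.
\end{itemize}
Together with (a), this shows that $\overline U_0\cup\overline U_1$ and $\bigcup_j\overline V_j$ both embed in the sphere of $g$.

They meet where a ray landing on some $\partial V_j$ has angle in $\Sigma$. The word $w_+$ ends with $0$, and both words begin with $00$. So such an angle involves no $w_+$, even in truncated form, and equals $2^{j-1}\theta_-$. Conversely, $2\theta_-$ has period word $01\,01\,10\,10$, so all these angles belong to $\Sigma$. This proves (T2).

The four contact points on $\partial U_1$ have angles $90,105,150,165$, in units of $1/255$. Multiplication by $4$ sends these to $105,165,90,150$ respectively. This is a $4$-cycle which does not preserve cyclic order, and (T3) follows. Both critical points of $g$ lie in periodic components, one in $U_0$ and one in $V_8$. So $g$ is a Jordan map by Lemma \ref{contact}, (T1) holds, and (T4) is vacuous.
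\end{example}

\section{Proof of Theorem \ref{fold}}

Throughout this section, $f_0$, $W_i$ and $\rho_i$ are as in the introduction, $\Gamma$ is a fold, and $\cH$ is the hyperbolic component of $f_0$.

\subsection{Pushing the captured critical values}
Parametrize $\rho_i$ by $[0,1)$, starting at the base point. For $0<s<1$, choose a diffeomorphism $\chi_i$ of $f_0(W_i)$ which is isotopic to the identity with compact support and maps $\rho_i([0,1))$ onto $\rho_i([s,1))$. Put $F_s=\chi_i\circ f_0$ on $W_i$, and $F_s=f_0$ elsewhere.

An orbit visits $\bigcup_i W_i$ at most once. So pulling back the standard complex structure from the periodic Fatou components gives an $F_s$-invariant structure of bounded dilatation. Straightening it, we obtain a rational map $f_s=\varphi_s\circ F_s\circ\varphi_s^{-1}$, with $\varphi_s$ conformal on the periodic components. The map $f_s$ is hyperbolic and its attracting cycles are superattracting. The isotopies of the $\chi_i$ show that it belongs to $\cH$.

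We transport rays and base points to $f_s$ by $\varphi_s$. Choose $m$ such that each $R_i=f_0^m(\rho_i)$ is a periodic ray. Let $z_i\in R_i$ be the image of the critical point of $W_i$ under $f_s^{m+1}$. We call the part of $R_i$ from $z_i$ to its landing point the \emph{tail} of $R_i$. The construction has the following properties, in which the numbers of iterates do not depend on $s$.
\begin{enumerate}[(P1)]
\item In the B\"ottcher coordinate, $z_i$ tends to the unit circle as $s\to1$.
\item Every critical point of $f_s$ is mapped by some iterate either to a superattracting cycle or to one of the $z_i$.
\item Every folding ray in $\varphi_s(\Gamma)$ is mapped by some iterate into one of the tails.
\end{enumerate}

We shall prove that $[f_s]\to\infty$ in $\rat_d$ as $s\to1$. Suppose not. Then there are $s_n\to1$ and conjugates $f_n$ of $f_{s_n}$ which converge to a map $f\in\Rat_d$. We pass to subsequences freely. Let $p$ be a common period of the rays $R_i$.

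\subsection{The limit is postcritically finite}
A priori, the rays could pass through the gate of an imploding parabolic point, and the $z_i$ could converge to points of the parabolic basin. The next lemma excludes this.

\begin{lemma}\label{pcf}
The map $f$ is postcritically finite.
\end{lemma}
\begin{proof}
Fix $i$ and $0\le j<p$. Let $b_n$ be the B\"ottcher parametrization, by $\D$, of the Fatou component of $f_n$ containing the ray $f_n^j(R_i)$, normalized so that this ray is $b_n([0,1))$. Then $f_n^p(b_n(u))=b_n(u^\delta)$ for a fixed $\delta\ge2$. By (P1), $f_n^j(z_i)=b_n(e^{-t_n})$ with $t_n\to0$. On the strip $S=\{|\operatorname{Im}w|<\pi/2\}$, define
\[
\psi_n(w)=b_n\big(\exp(-t_ne^w)\big),\qquad\text{so that}\qquad f_n^p(\psi_n(w))=\psi_n(w+\log\delta).
\]
The $\psi_n$ omit the continuations of three repelling periodic points of $f$, so they form a normal family. On each compact subset of $S$ they are injective for large $n$.

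We may assume that, for every pair $(i,j)$, the $\psi_n$ converge to a map $\psi$, which is constant or injective. We may also assume that the ratio of any two of the sequences $t_n$ converges in $[0,\infty]$. Two nonconstant limits then either differ by a real translation of $S$ or have disjoint images. Indeed, unless they come from the same ray with comparable $t_n$, the approximating maps send any compact subset of $S$ to disjoint sets for large $n$, and Hurwitz's theorem applies.

If all the limits are constant, then the limits of the $z_i$ are fixed by $f^p$, and the lemma follows from (P2). So suppose some $\psi$ is injective. The domain $\psi(S)$ is invariant under $f^p$ and omits three points. Hence it lies in a Fatou component $\Omega$ with $f^p(\Omega)=\Omega$.

The component $\Omega$ is not a rotation domain, since $f^p$ acts on $\psi(S)$ as a translation and so $\psi(0)$ is not recurrent. It is not attracting either. If it were, then for some fixed $l$ the points $b_n(\exp(-\delta^lt_n))$ would stay within bounded hyperbolic distance of an attracting periodic point of $f_n$ in their Fatou component. This contradicts $t_n\to0$. So $\Omega$ is an immediate parabolic basin.

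Let $\Phi:\Omega\to\C$ be the Fatou coordinate, with $\Phi\circ f^p=\Phi+1$. It maps a petal, which every orbit in $\Omega$ enters, biholomorphically onto a right half-plane. Every path in $\C$ avoiding the critical values of $\Phi$ lifts from any initial point. These critical values are integer translates of the values of $\Phi$ at the critical points of $f^p$ in $\Omega$.

Let $\psi^1,\dots,\psi^r$ be the nonconstant limits with image in $\Omega$, listed up to translation. The map $\Phi$ is injective on the union of their images. Indeed, two points of this union with the same value of $\Phi$ have iterates which coincide in the petal, while $f^p$ is injective on the union. Hence the curves $L_\nu=\Phi(\psi^\nu(\R))$ are simple, disjoint, and invariant under $w\mapsto w+1$.

A critical point of $f^p$ in $\Omega$ has an infinite orbit. By (P2), it is therefore eventually mapped by $f^p$ into one of the curves $\psi^\nu(\R)$. So all critical values of $\Phi$ lie on the $L_\nu$.

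We now construct a global inverse branch of $\Phi$. On the neighborhood $\Phi(\psi^\nu(S))$ of $L_\nu$, take the branch with values in $\psi^\nu(S)$. Near points of $L_\nu$ far to the right, it agrees with the branch taking values in the petal.

Each component $A$ of $\C\setminus\bigcup_\nu L_\nu$ is simply connected, contains no critical value, and is bounded by one or two of the $L_\nu$. Choose an arc in $A$, far to the right, with an end on each boundary curve. On $A$, take the branch which agrees with the petal branch along this arc. By the identity theorem, it agrees with the branch already chosen along each boundary curve of $A$.

These branches together define a nonconstant holomorphic map $\C\to\Omega$. Since $\Omega$ omits $J(f)$, this contradicts Picard's theorem.
\end{proof}

\subsection{The fold cannot shrink}

\begin{lemma}\label{tails}
The diameters of the tails of the rays $R_i$ of $f_n$ tend to $0$.
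\end{lemma}
\begin{proof}
Take $b_n$ as above, with $j=0$. The image of $b_n$ contains a disk of fixed size about $b_n(0)$. So we may assume that $b_n$ converges locally uniformly to an injective map $b$, with $f^p(b(u))=b(u^\delta)$.

The curve $b([1/2,1))$ stays away from the superattracting cycles of $f$, and it consists of successive pullbacks of a compact arc. By Lemma \ref{pcf}, $f$ expands its orbifold metric uniformly there. So the curve lands at a repelling fixed point $\xi$ of $f^p$.

Let $N$ be a small disk about $\xi$. For large $n$, the inverse branch of $f_n^p$ near $\xi$ maps $N$ into itself, and $N$ contains a fixed fundamental segment of the ray $b_n([0,1))$. Hence $N$ contains the rest of that ray. By (P1), it contains the tail for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fold}]
Let $\Gamma_n$ be the curve corresponding to $\Gamma$ in the sphere of $f_n$. The iterates of $f_n$ converge uniformly to those of $f$, which are finite-to-one. By (P3) and Lemma \ref{tails}, each of the finitely many folding rays in $\Gamma_n$ has diameter tending to $0$. Hence so do $\Gamma_n$ and one of its two sides.

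On the other hand, $\Gamma$ passes through a base point along two distinct internal rays, and it meets $J(f_0)$ in a finite set. So both sides of $\Gamma$ meet $J(f_0)$. Choose $l$ such that $f_0^l$ maps the part of $J(f_0)$ on either side onto $J(f_0)$. Since $F_s=f_0$ on $J(f_0)$, the image of each side of $\Gamma_n$ under $f_n^l$ contains $J(f_n)$.

The diameters of the sets $J(f_n)$ are bounded below, because repelling cycles of $f$ persist. This contradicts the equicontinuity of the maps $f_n^l$. Therefore $[f_s]\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{ends}}

Let $g$ and $y$ be as in the theorem, and write $K=K(g)$ and $x=g(y)$. The set $K$ is forward invariant. It contains the critical points and the periodic Fatou components of $g$. Each point $f\in\PP^{2d+1}$ near $[g,y]$ defines a holomorphic map outside a small disk about $y$. This map is close to $g$ and depends holomorphically on $f$.

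\subsection{Persistence of the old components}

\begin{lemma}\label{persist}
There is a holomorphic motion $h_f$ of the sphere, over a neighborhood of $[g,y]$ in $\PP^{2d+1}$ and based at $[g,y]$, with the following properties.
\begin{enumerate}
\item On $K\cap J(g)$ we have $f\circ h_f=h_f\circ g$. On this set, $h_f$ is the identity when $f=[g,a]$ with $a$ near $y$.
\item Let $f\in\Rat_d$ and $D\in\cK(g)$. Then $h_f(D)$ is a Fatou component of $f$ in an attracting basin. It is mapped onto $h_f(g(D))$ with the same degree as $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $K\cap J(g)$ is compact, forward invariant and expanding, and it does not contain $y$. So near $[g,y]$ it admits a unique holomorphic motion which conjugates the dynamics, and the moved set is expanding; see \cite{Jonsson}. This gives (1). Over a smaller neighborhood, the motion extends to the sphere by the theorem of Bers and Royden \cite{BR}; see \cite{Mitra} for several parameters.

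The map $f$ sends the boundary of $h_f(D)$ to the boundary of $h_f(g(D))$. So the number of solutions of $f=w$ in $h_f(D)$ is constant for $w$ on each side of the latter curve. By Hurwitz's theorem these two numbers are the same as for $g$. Hence $f:h_f(D)\to h_f(g(D))$ is proper, of the right degree.

The domains $h_f(D)$ lie in the Fatou set by Montel's theorem. Their boundaries lie in the Julia set by expansion. The periodic ones contain the continuations of the attracting cycles of $g$.
\end{proof}

In particular, the $2d-4$ critical points of $f$ near those of $g$ lie in the components $h_f(D)$, $D\in\cK(g)$.

\subsection{The picture near $y$}

\begin{lemma}\label{hole}
As $f\in\Rat_d$ tends to $[g,y]$, the following hold.
\begin{enumerate}
\item The two remaining critical points $c_\pm$ tend to $y$. Their images $v_\pm$ are distinct and tend to $x$.
\item If $I$ is an arc near $x$ joining $v_+$ to $v_-$, then the part of $f^{-1}(I)$ near $y$ is a Jordan curve through $c_+$ and $c_-$. If $I$ lies in the Fatou set, then $J(f)$ is disconnected.
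\item If $z\to y$ and $f(z)$ stays away from $x$, then the spherical derivative of $f$ at $z$ tends to infinity.
\item The class $[f]$ tends to infinity in $\rat_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a coordinate in which $x$ and $y$ are finite. On a small disk $Y$ about $y$, on which $g$ is univalent, we can write
\[
f(z)=g_f(z)+\frac{\varepsilon}{z-a},\qquad g_f\to g,\quad a\to y,\quad 0\ne\varepsilon\to0 .
\]
The critical points in $Y$ solve $g_f'(z)(z-a)^2=\varepsilon$. There are two of them, at distance comparable to $|\varepsilon|^{1/2}$ from $a$, and their images tend to $x$.

By the argument principle, each point of a small fixed disk about $x$ has two preimages in $Y$. So over this disk $f$ is a double covering branched at $c_\pm$. This gives (1) and the first part of (2). The image of either side of the Jordan curve is open, with boundary in $I$, so it contains the complement of $I$. If $I$ lies in the Fatou set, then so does the curve, and both its sides meet $J(f)$. This proves (2).

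For (3), the quantity $\zeta=\varepsilon/(z-a)$ stays away from $0$, while $f(z)=g_f(z)+\zeta$ and $f'(z)=g_f'(z)-\zeta^2/\varepsilon$.

Finally, $x\ne y$, so by the argument principle $f$ has a fixed point tending to $y$. By (3) its multiplier tends to infinity, which proves (4).
\end{proof}

Part (4) gives the last sentence of Theorem \ref{ends}.

\subsection{The contact condition is necessary}
Suppose $f_n\to[g,y]$, where the $f_n$ lie in one hyperbolic component and have connected Julia sets. Since $y$ is not periodic, the forward orbit of $x$ avoids $y$. If $x$ were in the Fatou set of $g$, then a fixed disk about $x$ would lie in the Fatou set of $f_n$ for large $n$. This contradicts Lemma \ref{hole}(2). So $x$ and $y$ lie in $J(g)$.

We claim that, for large $n$, every attracting cycle of $f_n$ continues an attracting cycle of $g$. The periods are independent of $n$, so we may assume that the points of a given attracting cycle converge. If none of them tends to $y$, the limit is a nonrepelling cycle of $g$. It is then attracting, and the claim holds.

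Otherwise, every limit point other than $y$ is eventually mapped to $y$ by $g$. So it lies in $J(g)$ and is not critical. If a point of the cycle tends to $y$, its image cannot accumulate at $x$, since $y$ would then be periodic. By Lemma \ref{hole}(3), the multiplier tends to infinity, which is absurd. This proves the claim.

The preperiods of the critical Fatou components are constant on a hyperbolic component. So, along a subsequence, there are $m$ and periodic Fatou components $E_\pm$ of $g$ such that
\[
f_n^m(v_\pm)\in h_{f_n}(E_\pm).
\]
In the limit, $g^m(x)\in\partial E_+\cap\partial E_-$.

Suppose $E_+=E_-$. This is a Jordan domain and $h_{f_n}\to\mathrm{id}$. So the two points $f_n^m(v_\pm)$ are joined in $h_{f_n}(E_+)$ by an arc whose diameter tends to $0$. The maps $f_n^m$ are univalent on a fixed neighborhood of $x$. Pulling back, we get a short arc in the Fatou set joining $v_+$ to $v_-$. This contradicts Lemma \ref{hole}(2).

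Hence $E_+\ne E_-$. So $g^m(x)$ is a contact point, and therefore so is $y$.

\subsection{The contact condition is sufficient}
The next statement completes the proof of Theorem \ref{ends}. It also records what we need for Theorem \ref{main}.

\begin{proposition}\label{birth}
Suppose $y$ lies on the boundaries of distinct Fatou components $A_\pm$ of $g$. Choose $m$ such that the components $E_\pm=g^{m+1}(A_\pm)$ are periodic. Then there is a path of Jordan maps $f\in\Rat_d$ tending to $[g,y]$ with the following properties.
\begin{enumerate}
\item The periodic Fatou components of $f$ are the images under $h_f$ of those of $g$.
\item The points $c_\pm$ lie in non-periodic components $W_\pm$ which form a double contact, and $f^{m+1}(W_\pm)=h_f(E_\pm)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{contact}, $E_+\ne E_-$. Put $\xi=g^{m+1}(y)\in\partial E_+\cap\partial E_-$, and choose a coordinate in which $y,g(y),\dots,\xi$ are finite. For $(a,\sigma)$ near $(y,0)$, consider
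\[
f_{a,\sigma}(z)=g(z)+\frac{g'(a)\sigma^2}{z-a},\qquad\text{with}\quad f_{a,0}=[g,a].
\]
The new critical points and values are holomorphic functions of $(a,\sigma)$:
\[
c_\pm=a\pm\sigma+O(\sigma^2),\qquad v_\pm=g(a)\pm2g'(a)\sigma+O(\sigma^2).
\]
For $p=(p_+,p_-)$ near $(\xi,\xi)$, and with $f=f_{a,\sigma}$, define
\[
\Psi_p(a,\sigma)=\big(f^m(v_+)-h_f(p_+),\ f^m(v_-)-h_f(p_-)\big).
\]
This is holomorphic in $(a,\sigma)$ and jointly continuous in all the variables.

Near $x$ we have $f^m=g^m+O(\sigma^2)$. By Lemma \ref{persist}(1), $h_f(\xi)=\xi+O(\sigma^2)$. So $\Psi_{(\xi,\xi)}$ vanishes at $(y,0)$, and its differential there is
\[
(g^{m+1})'(y)\,(da+2\,d\sigma,\ da-2\,d\sigma),
\]
which is invertible. Hence, for $p$ near $(\xi,\xi)$, the map $\Psi_p$ has a unique zero near $(y,0)$, and this zero depends continuously on $p$. If $\sigma=0$ at the zero, then $v_+=v_-$, and so $p_+=p_-$.

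Let $p_\pm$ tend to $\xi$ along arcs in $E_\pm$. We obtain a path of maps $f\in\Rat_d$ tending to $[g,y]$, with $f^{m+1}(c_\pm)\in h_f(E_\pm)$. By Lemma \ref{persist}, all critical points of $f$ are attracted to the continuations of the attracting cycles of $g$. So $f$ is hyperbolic and (1) holds.

The components $W_\pm$ containing $c_\pm$ are distinct, because their images under $f^{m+1}$ are. They are not among the $h_f(D)$, $D\in\cK(g)$, which stay away from $y$. In particular they are not periodic. Every Fatou component other than the $h_f(D)$ thus contains at most one critical point, and that point is simple. By Lemma \ref{contact} and induction on the preperiod, $f$ is a Jordan map, and each of $W_\pm$ is mapped with degree two.

Finally, join $p_+$ to $p_-$ by a short arc in $E_+\cup\{\xi\}\cup E_-$. Apply $h_f$, and pull back by the inverse branch of $f^m$ near $x$. We get an arc from $v_+$ to $v_-$ which lies in $f(W_+)\cup f(W_-)$, except for one point of $J(f)$. By Lemma \ref{hole}(2), the two preimages of that point near $y$ lie on both $\partial W_+$ and $\partial W_-$. So $W_\pm$ form a double contact.
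\end{proof}

\section{Proof of Theorem \ref{main}}

We show, by induction on $d\ge3$, that $\rat_d$ contains infinitely many components of tree type whose centers have a fold. Theorem \ref{main} then follows from Proposition \ref{nocylinder} and Theorem \ref{fold}.

Let $g$ be a map of tree type of degree $d-1$. For $d=3$ it is provided by Example \ref{mating}, and for $d>3$ by the induction hypothesis.

We first choose $y$. The Julia set of $g$ is not contained in $K(g)$. Otherwise, by Baire's theorem, the boundary of a single Fatou component would contain a relatively open subset of $J(g)$. After iterating, $J(g)$ would be a Jordan curve, contrary to (T1). The iterated preimages of $r_1$ are dense in $J(g)$, so one of them lies outside $K(g)$.

Since $K(g)$ is forward invariant, we may take further preimages. Given $N$, we obtain an iterated preimage $y$ of $r_1$ with
\[
g^j(y)\notin K(g)\qquad\text{for } 0\le j\le N.
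\]
The point $y$ is not periodic, because the cycle of $r_1$ lies in $K(g)$. It is a contact point between a white and a black component.

Let $f$ be given by Proposition \ref{birth}, close to $[g,y]$. By Lemma \ref{persist} and Proposition \ref{birth}(1), properties (T1)--(T3) pass from $g$ to $f$. So do the double contacts of $g$, since the components involved belong to $\cK(g)$. The only new critical components are $W_\pm$. One is white, the other is black, and they form a double contact. So (T4) holds, and $f$ is of tree type.

Now pass to the center $f_0$ of the hyperbolic component of $f$, keeping the names $W_\pm$. These components are not periodic. Neither is an iterated image of the other, since their colors differ. The common image of the two points of their double contact is eventually mapped to the $r_j$, so it is preperiodic. Hence the internal rays of $f_0(W_\pm)$ landing at it are preperiodic. These two rays have four preimages in $W_+\cup W_-$, whose closures form a Jordan curve. This curve is a fold.

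It remains to see that we obtain infinitely many components. For $0\le j\le N$, the point $f^j(c_+)$ is close to $g^j(y)$, so it lies in no periodic Fatou component of $f$. Thus $W_+$ has preperiod greater than $N$. The largest preperiod of a critical Fatou component is constant on each hyperbolic component, and $N$ was arbitrary. This completes the proof. \qed

\end{document}
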